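\documentclass[leqno,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\TT}{\mathbb T}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Eg}{\mathbf E}
\newcommand{\Pq}{\mathrm P_{\TT}}
\newcommand{\Eq}{\mathrm E_{\TT}}
\newcommand{\Pa}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{A short proof of the scaling limit of the recurrent biased
random walk on a Galton--Watson tree}
\author{Claude}
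\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. A\"id\'ekon and de Raph\'elis proved that, on a
supercritical Galton--Watson tree with finite variance, the height and the trace
of the critically biased random walk converge to a reflected Brownian motion and
to the forest that it codes. We give a short proof, which works directly on
almost every tree and uses no scaling limit theorem for random trees. It also
covers random walks in random environment.

\medskip
\noindent{\bf Keywords}. Biased random walk, Galton--Watson tree, Harmonic
coordinate, Dirichlet principle.

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}. 60J80, 60K37, 60F17.

\section{Introduction}

Let $\TT$ be a Galton--Watson tree with root $e$, whose offspring variable $\nu$
has mean $m>1$ and finite variance. Leaves are allowed. Its law is denoted by
$\GW$, the corresponding expectation by $\Eg$, and its law given survival by
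$\GW^*$. A vertex $x$ has generation $|x|$, parent $x_*$ and $\nu(x)$ children.
The root is given an extra parent $e_*\notin\TT$, with $|e_*|=-1$.

The $\lambda$-biased random walk $(X_n)_{n\ge0}$ starts at $e$. From $x\in\TT$,
it jumps to $x_*$ with probability $\lambda/(\lambda+\nu(x))$ and to each child
with probability $1/(\lambda+\nu(x))$. From $e_*$, it jumps to $e$. Its law given
the tree is the quenched law $\Pq$, with expectation $\Eq$. Integrating against
$\GW$ or $\GW^*$ gives the annealed law $\Pa$ or $\Pa^*$.

By a theorem of Lyons~\cite{Lyons}, $\lambda=m$ is the threshold between
transience and recurrence. At this value, Peres and Zeitouni~\cite{PZ} proved a
quenched invariance principle for $|X_n|$, for trees without leaves and with
exponential moments. Dembo and Sun~\cite{DS} allowed leaves and finitely many
types, and needed only a moment of order $4+\eps$. A\"id\'ekon and
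de Raph\'elis~\cite{AdR} reached the second moment, and also found the limit of
the trace $\cR_n:=\{X_j,\ j\le n\}$, a subtree which we equip with the graph
distance $d$.

To state their result, associate with a continuous function
$\gamma:[0,1]\to\mathbb R_+$ the pseudo-distance
$$
d_\gamma(s,t):=\gamma(s)+\gamma(t)-2\min_{[s,t]}\gamma,\qquad s\le t.
$$
Identifying points at distance $0$ gives a compact real tree $\cT_\gamma$,
see~\cite{DLG}. Let $\mathbf B=(B_t)_{t\in[0,1]}$ be a standard Brownian motion.
Multiplying a metric space by a constant means multiplying its distances.

\begin{theorem}[A\"id\'ekon, de Raph\'elis~\cite{AdR}]\label{t:main}
Suppose that $\lambda=m\in(1,\infty)$ and $\Eg[\nu^2]<\infty$, and set
$\sigma^2:=m(m-1)/\Eg[\nu(\nu-1)]$. Then
$$
\frac1{\sqrt{\sigma^2n}}\Big(\{|X_{\fl{nt}}|\}_{t\in[0,1]},\ \cR_n\Big)
\Longrightarrow\big(|\mathbf B|,\cT_{|\mathbf B|}\big)
$$
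for the product of the Skorokhod and Gromov--Hausdorff topologies, both under
$\Pq$ for $\GW^*$-almost every $\TT$ and under $\Pa^*$.
\end{theorem}

The proof in~\cite{AdR} views the edge local times as a Galton--Watson tree with
infinitely many types. It reduces this tree in two ways, applies an invariance
principle for such trees~\cite{dR}, cuts the trace into independent pieces, and
finally passes from the annealed to the quenched law. The proofs
in~\cite{PZ,DS}, which concern the height only, use a martingale on an auxiliary
tree with an infinite line of ancestors. They return to $\TT$ by a coupling. Dembo
and Sun remarked that this martingale method did not seem to apply directly under
a second moment assumption.

We keep the martingale of Peres and Zeitouni, but we study it on $\TT$ itself and
under the quenched law. There is no auxiliary tree, no coupling and no multi-type
process. The martingale comes from a harmonic function $S$ on the tree, and the
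proof has three steps.
\begin{enumerate}
\item Additive functionals of the subtree above the walker obey a law of large
numbers, because a centered function is close in $L^1$ to the drift of a function
with bounded increments. Hence $S(X_n)$ converges, after rescaling, to
$|\mathbf B|$.
\item On the trace, $S(x)$ is close to $|x|/\sigma^2$. We approximate the
increments of the difference in $L^2$ by a bounded local function. Azuma's
inequality handles that function, and Dirichlet's principle handles the error.
This is why two moments are enough.
\item The walk does not return to a vertex once it has moved $\ln^2n$ generations
back from it towards the root. So the height determines the trace.
\end{enumerate}

Several ideas are borrowed. The function $S$, and its comparison with the height
along a size-biased line of descent, come from~\cite{PZ}. The approximation in the
first step is the one in the classical proof of the mean ergodic theorem. Combining
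an $L^2$ approximation with an energy bound, as in the second step, is in the
spirit of Kipnis and Varadhan~\cite{KV}. The trace was deduced from the height on
regular trees in~\cite{D,DKLT}, and recently by Duquesne and Khanfir~\cite{DK} for
branching random walks on Galton--Watson trees with a line of ancestors, under
higher moments. The estimate in our third step is a variant of one that
\cite[Section~5]{AdR} uses for excursions from the root. What we believe to be new
is the way the first two steps are carried out.

Section~\ref{s:prelim} collects classical tools. Section~\ref{s:add} contains the
first step, and Section~\ref{s:red} the other two. Theorem~\ref{t:main} is deduced
in Section~\ref{s:proof}. Section~\ref{s:rwre} gives the three changes needed in a
random environment.

\section{Preliminaries}\label{s:prelim}

From now on $\lambda=m$ and \emph{the walk starts at $e_*$}. This delays it by one
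step, so it changes heights and traces by at most $1$ and does not affect the
theorem. Sums over vertices run over $\TT$ and never include $e_*$. A statement
about a function of the tree holds outside a $\GW$-null set which may depend on the
function. Only countably many functions will be needed.

\subsection{Functions of the tree}

Set $c_x:=m^{-|x|}$. For a measurable function $h$ of the tree, let $h_x$ be its
value on the subtree rooted at $x$, so that $h_e=h$. Let $\cF_\ell$ be the
$\sigma$-field generated by generations $0$ to $\ell$. Given $\cF_\ell$, the
variables $(h_x)_{|x|=\ell}$ are independent copies of $h$. Define
$$
Ah:=\sum_{|x|=1}c_xh_x,\qquad\text{so that}\qquad
A^\ell h=\sum_{|x|=\ell}c_xh_x,\qquad \sum_{y:\,y_*=x}c_yh_y=c_x(Ah)_x .
$$
The operator $A$ preserves the mean and is a contraction of $L^1:=L^1(\GW)$.

The martingale $A^\ell1$ is the normalized size of generation $\ell$. Recall
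from~\cite[Chapter~I]{AN} that it converges almost surely and in $L^2$ to a limit
$W$, which is positive $\GW^*$-a.s.\ and satisfies
\begin{equation}\label{e:W}
AW=W,\qquad \Eg[W]=1,\qquad \eta:=\Eg[W^2]=\sigma^{-2}.
\end{equation}
The next lemma is a classical type of strong law, see~\cite{AH,Nerman}. We include
its proof.

\begin{lemma}\label{l:slln}
For $h\in L^1$, we have $A^\ell h\to W\Eg[h]$ almost surely and in $L^1$. In
particular, $L^{-1}\sum_{|x|\le L}c_xh_x\to W\Eg[h]$ almost surely as $L\to\infty$.
\end{lemma}

\begin{proof}
We use two properties of the weights: for some constant $C$,
\begin{equation}\label{e:weights}
\max_{|x|=\ell}c_x\to0\ \text{ a.s.},\qquad
\Eg\Big[\sum_x\min(t^2c_x^2,1)\Big]\le Ct\quad\text{for all }t>0.
\end{equation}
The second holds because the expectation is
$t\sum_{\ell\ge0}\min(tm^{-\ell},m^\ell/t)$.

We may assume $h\ge0$. Let $Y_x:=\min(c_xh_x,1)$. By \eqref{e:weights},
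$\Eg[\sum_xY_x^2]\le C\Eg[h]<\infty$. Hence, almost surely, $Y_x=c_xh_x$ for all
but finitely many $x$. Moreover, by conditional independence, the variables
$\sum_{|x|=\ell}(Y_x-\Eg[Y_x\mid\cF_\ell])$ have summable second moments, so they
tend to $0$ almost surely. Finally, with $\phi(t):=\Eg[\min(h,t)]$,
$$
\sum_{|x|=\ell}\Eg[Y_x\mid\cF_\ell]=\sum_{|x|=\ell}c_x\,\phi(1/c_x)
\longrightarrow W\Eg[h]\quad\text{a.s.}
$$
This proves the almost sure convergence. Scheff\'e's lemma gives the convergence in
$L^1$.
\end{proof}

\subsection{Network estimates and martingales}

Our walk is the random walk on the network in which the edge $\{x_*,x\}$ has
conductance $c_x$. The total conductance at a vertex is $\pi(e_*)=1$ and
$\pi(x)=c_x(1+A1)_x$ for $x\in\TT$. We use two textbook facts on network walks
(see~\cite[Chapter~2]{LP}).
\begin{itemize}
\item[(N1)] If the walk is recurrent, the mean number of visits to $y$ during an
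excursion from $z$ is $\pi(y)/\pi(z)$.
\item[(N2)] (Dirichlet's principle.) On a finite network, if $f(z)=0$ and $a>0$, an
excursion from $z$ hits $\{|f|\ge a\}$ with probability at most
$(a^2\pi(z))^{-1}\sum_{\{u,v\}}c(u,v)(f(u)-f(v))^2$, the sum being over edges.
\end{itemize}
Let $\tau_k$ be the time of the $k$-th return to $e_*$. For a function $g$ of the
tree, set
$$
F_g(e_*):=0,\qquad F_g(x):=F_g(x_*)+g_x\quad(x\in\TT).
$$
Thus $F_1(x)=|x|+1$. The harmonic coordinate of~\cite{PZ} is $S:=F_W$.

\begin{lemma}\label{l:network}
For almost every tree, the walk is recurrent and the following hold for all
$k,L\ge1$.
\begin{itemize}
\item[(i)] For every function $g$ and every $a>0$,
$$
\Pq\big(\exists j\le\tau_k:\ |X_j|\le L,\ |F_g(X_j)|\ge a\big)
\le\frac k{a^2}\sum_{|x|\le L}c_xg_x^2 .
$$
\item[(ii)] If $z$ is a strict ancestor of $y$, possibly $e_*$, the walk started at
$z$ hits $y$ before its $k$-th return to $z$ with probability at most
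$kc_y/\pi(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply (N2) to $F_1$ on the tree cut at generation $L$. The walk reaches generation
$L$ before time $\tau_1$ with probability at most $L^{-2}\sum_{|x|\le L}c_x$. This
tends to $0$ by Lemma~\ref{l:slln}, which proves recurrence. Erasing the excursions
beyond generation $L$ then leaves the network walk on the cut tree, so (i) follows
from (N2) and a union bound over $k$ excursions. For (ii), an excursion from $z$
that hits $y$ must jump from $y$ to $y_*$. By (N1), the mean number of such jumps
is $c_y/\pi(z)$.
\end{proof}

The only functional limit theorem that we need is the one for martingales. We write
$\langle M\rangle$ for the predictable quadratic variation of $M$.

\begin{theoremA}[see \cite{Helland}]
Let $(M_j)$ be a square integrable martingale for a filtration $(\mathcal H_j)$,
with $M_0=0$ and increments $D_j=M_j-M_{j-1}$. Suppose that, in probability,
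$\langle M\rangle_n/n\to\eta\in(0,\infty)$ and, for every $\eps>0$,
$$
\frac1n\sum_{j\le n}\mathrm E\big[D_j^2\ind{|D_j|>\eps\sqrt n}\mid\mathcal H_{j-1}\big]\to0 .
$$
Then $\{M_{\fl{nt}}/\sqrt{\eta n}\}_{t\in[0,1]}\Rightarrow\mathbf B$ for the
Skorokhod topology.
\end{theoremA}

\section{Additive functionals of the walk}\label{s:add}

Let $q_x:=c_x/\pi(x)=1/(1+A1)_x$ be the probability of a jump from $x$ to $x_*$,
and define
$$
I_j(h):=\sum_{i<j,\ X_i\ne e_*}q_{X_i}h_{X_i},\qquad
\Lambda_j:=\#\{i<j:\ X_i=e_*\}.
$$
Note that $I_j(1+A1)=j-\Lambda_j$. In one step of the walk, the mean increment of
$F_g$ is $q_x(Ag-g)_x$ from $x\in\TT$, and $g_e$ from $e_*$. Therefore
\begin{equation}\label{e:mart}
M^g_j:=F_g(X_j)-g_e\Lambda_j+I_j(g-Ag)
\end{equation}
is a martingale under $\Pq$. For $g=W$ the last term vanishes, and we write
\begin{equation}\label{e:M}
M_j:=M_j^W=S(X_j)-W\Lambda_j,\qquad \langle M\rangle_j=I_j\big(W^2+A(W^2)\big).
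\end{equation}
The formula for $\langle M\rangle$ holds because a step from $e_*$ does not change
$M$, while any other step along an edge $\{x_*,x\}$ changes it by $\pm W_x$.

We first work up to a stopping time. Given an integer $K\ge1$, set
$$
k:=\lceil K\sqrt n\rceil,\qquad L:=\lceil K^2\sqrt n\rceil,\qquad
\theta:=\min(n,\tau_k,\rho_L),
$$
where $\rho_L$ is the hitting time of generation $L$. Up to time $\theta$, we have
$\Lambda_j\le k$ and $|X_j|\le L$. By Lemma~\ref{l:slln}, for every $h\in L^1$,
\begin{equation}\label{e:box}
\lim_{n\to\infty}\frac kn\sum_{|x|\le L}c_xh_x=K^3W\Eg[h]\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{l:lln}
Let $h\in L^1$ and $K\ge1$. For almost every tree,
$\Eq\big|I_\theta(h)-\frac12\Eg[h]\,\theta\big|=o(n)$.
\end{lemma}

\begin{proof}
The claim holds for $1+A1$, which has mean $2$. So we may assume $\Eg[h]=0$. With
$G:=\sum_{\ell<p}A^\ell h$, we have $h-(G-AG)=A^ph$, which tends to $0$ in $L^1$ as
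$p\to\infty$ by Lemma~\ref{l:slln}. Taking $p$ large and then truncating $G$, we
obtain for any $\delta>0$ a decomposition
$$
h=(g-Ag)+r,\qquad g\text{ bounded},\qquad \Eg|r|\le\delta .
$$
The increments of $M^g$ are bounded by $2\|g\|_\infty$. So \eqref{e:mart} gives
$$
\Eq|I_\theta(g-Ag)|\le\|g\|_\infty\big(2\sqrt n+L+1+k\big)=o(n).
$$
By (N1), the mean number of visits to $x$ before time $\tau_k$ is $k\pi(x)$. Hence
$\Eq|I_\theta(r)|\le k\sum_{|x|\le L}c_x|r_x|$. By \eqref{e:box}, we get
$\limsup_n\Eq|I_\theta(h)|/n\le K^3W\delta$, and we let $\delta\to0$.
\end{proof}

This lemma is enough to show that the stopping was harmless.

\begin{lemma}\label{l:stop}
For $\GW^*$-almost every tree,
$\lim_{K\to\infty}\limsup_{n\to\infty}\Pq(\theta<n)=0$.
\end{lemma}

\begin{proof}
If $\theta<n$, then $\rho_L\le\tau_k$ or $\theta=\tau_k$. By
Lemma~\ref{l:network}~(i) with $g=1$ and $a=L$, the first event has probability at
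most $kL^{-2}\sum_{|x|\le L}c_x$, which tends to $W/K$.

On the second event, $M_\theta=-kW$. Let
$\zeta:=\inf\{j:\langle M\rangle_{j+1}>2\eta n\}$. This is a stopping time, and
$\Eq[M_{\theta\wedge\zeta}^2]\le2\eta n$. By \eqref{e:M} and Lemma~\ref{l:lln},
$(\langle M\rangle_\theta-\eta\theta)/n\to0$ in probability, so
$\Pq(\zeta<\theta)\to0$. Chebyshev's inequality now yields
$\limsup_n\Pq(\theta=\tau_k)\le2\eta/(KW)^2$. Since $W>0$, both bounds tend to $0$
as $K\to\infty$.
\end{proof}

\begin{proposition}\label{p:S}
For $\GW^*$-almost every tree,
$\{S(X_{\fl{nt}})/\sqrt{\eta n}\}_{t\in[0,1]}\Rightarrow|\mathbf B|$ under $\Pq$.
\end{proposition}

\begin{proof}
By the two lemmas, $I_n(h)/n\to\frac12\Eg[h]$ in $\Pq$-probability for each
$h\in L^1$. In particular $\langle M\rangle_n/n\to\eta$. For an integer $R$, let
$h:=W^2\ind{W>R}$. As soon as $\eps\sqrt n\ge R$, the Lindeberg sum in Theorem~A is
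at most $I_n(h+Ah)/n$. This converges to $\Eg[h]$, which is arbitrarily small for
large $R$. So Theorem~A applies to $M$.

Since $S\ge0$, we have $M_i\ge-W\Lambda_j$ for all $i\le j$. At the last time
$i\le j$ with $X_i=e_*$, we have $M_i\le-W\Lambda_j+W$. Consequently
$$
0\le S(X_j)-\Big(M_j-\min_{i\le j}M_i\Big)\le W .
$$
We conclude by L\'evy's theorem: $(B_t-\min_{s\le t}B_s)_t$ has the law of
$|\mathbf B|$.
\end{proof}

\section{Reduction to the harmonic coordinate}\label{s:red}

\subsection{The height}

We want to show that $S-\eta F_1=F_{W-\eta}$ is small on the trace. By \eqref{e:W},
the function $W-\eta$ is orthogonal to $W$ in $L^2$. We first treat bounded local
functions with this property, using the size-biased tree of~\cite{LPP}.

\begin{lemma}\label{l:local}
Let $g$ be bounded and $\cF_p$-measurable for some $p\ge1$, with $\Eg[gW]=0$. Let
$K\ge1$ and $\eps>0$. For almost every tree,
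$\Pq(\max_{j\le\theta}|F_g(X_j)|\ge\eps\sqrt n)\to0$.
\end{lemma}

\begin{proof}
Let $Q_\ell$ be the law of a tree with a marked vertex $\xi$ in generation $\ell$,
defined by
$$
Q_\ell[\Phi(\TT,\xi)]:=\Eg\Big[\sum_{|x|=\ell}c_x\Phi(\TT,x)\Big].
$$
By Lemma~\ref{l:network}~(ii) with $z=e_*$ and a union bound,
\begin{equation}\label{e:union}
\Pa\Big(\max_{j\le\theta}|F_g(X_j)|\ge\eps\sqrt n\Big)
\le k\sum_{\ell\le L}Q_\ell\big(|F_g(\xi)|\ge\eps\sqrt n\big).
\end{equation}
Let $\xi_i$ be the ancestor of $\xi$ in generation $i$, and
$\cG_i:=\sigma(\cF_i,\xi_i)$. Suppose that $i+p\le\ell$. Then $g_{\xi_i}$ is
$\cG_{i+p}$-measurable. Also, the descendants in generation $\ell$ of a vertex $y$
of generation $i$ have total weight $c_y(A^{\ell-i}1)_y$. So the branching property
gives
$$
Q_\ell[g_{\xi_i}\mid\cG_i]=\Eg[g\,A^{\ell-i}1]=\Eg[gW]=0,
$$
where we used $A^{\ell-i}1=\Eg[W\mid\cF_{\ell-i}]$ and $\ell-i\ge p$.

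In the sum $F_g(\xi)=\sum_{i\le\ell}g_{\xi_i}$, discard the terms with $i>\ell-p$,
and sort the others according to $i$ modulo $p$. This leaves $p$ martingales, each
with at most $L$ increments, all bounded by $\|g\|_\infty$. When
$p\|g\|_\infty\le\eps\sqrt n/2$, Azuma's inequality shows that for all $\ell\le L$,
$$
Q_\ell\big(|F_g(\xi)|\ge\eps\sqrt n\big)
\le2p\exp\Big(-\frac{\eps^2n}{8p^2L\|g\|_\infty^2}\Big).
$$
As $k$ and $L$ are of order $\sqrt n$, the right-hand side of \eqref{e:union} is
summable in $n$. The quenched probabilities are therefore summable for almost every
tree.
\end{proof}

\begin{proposition}\label{p:height}
For $\GW^*$-almost every tree,
$n^{-1/2}\max_{j\le n}\big|S(X_j)-\eta F_1(X_j)\big|\to0$ in $\Pq$-probability.
\end{proposition}

\begin{proof}
For any $\delta>0$, we can write $W-\eta=g+r$, where $g$ is as in
Lemma~\ref{l:local} and $\Eg[r^2]\le\delta$. Indeed, approximate $W-\eta$ in $L^2$
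by a bounded function $g'$ of finitely many generations. Then $\Eg[g'W]$ is close
to $\Eg[(W-\eta)W]=0$, and we take $g:=g'-\Eg[g'W]$. By
Lemma~\ref{l:network}~(i) and \eqref{e:box},
$$
\limsup_{n\to\infty}\Pq\Big(\max_{j\le\theta}|F_r(X_j)|\ge\eps\sqrt n\Big)
\le\lim_{n\to\infty}\frac k{\eps^2n}\sum_{|x|\le L}c_xr_x^2
\le\frac{K^3W\delta}{\eps^2}.
$$
Since $S-\eta F_1=F_g+F_r$, Lemma~\ref{l:local} gives
$$
\limsup_{n\to\infty}\Pq\Big(\max_{j\le n}|S(X_j)-\eta F_1(X_j)|\ge2\eps\sqrt n\Big)
\le\frac{K^3W\delta}{\eps^2}+\limsup_{n\to\infty}\Pq(\theta<n).
$$
Let $\delta\to0$, then let $K\to\infty$ and use Lemma~\ref{l:stop}.
\end{proof}

\subsection{The trace}

Write $x\wedge y$ for the most recent common ancestor of $x$ and $y$, so that
$d(x,y)=|x|+|y|-2|x\wedge y|$. The walk visits $X_i\wedge X_j$ between times $i$
and $j$. Hence each of the differences in
$$
\Delta_n:=\max_{i\le j\le n}\Big(|X_i\wedge X_j|-\min_{i\le u\le j}|X_u|\Big)
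$$
is nonnegative.

\begin{proposition}\label{p:trace}
$\Pa$-almost surely, $\Delta_n\le\lceil\ln^2n\rceil$ for all large $n$.
\end{proposition}

\begin{proof}
Let $b:=\lceil\ln^2n\rceil$. For $|y|\ge b$, let $z(y)$ be the ancestor of $y$ in
generation $|y|-b$. Suppose that $\Delta_n>b$. Take $i\le j$ attaining the maximum,
and let $y:=X_i\wedge X_j$, so that $b\le|y|\le n$. The walk visits $y$ on its way
to $X_i$. It then visits $z(y)$ between times $i$ and $j$, and visits $y$ again on
its way to $X_j$. At most $n$ excursions from a given vertex can start within $n$
steps. Applying Lemma~\ref{l:network}~(ii) twice, with the strong Markov property,
we get
$$
\Pq(\Delta_n>b)\le\sum_{b\le|y|\le n}nc_y\cdot\frac{nc_y}{c_{z(y)}} .
$$
For each $\ell\ge b$,
\begin{equation}\label{e:twice}
\Eg\Big[\sum_{|y|=\ell}\frac{c_y^2}{c_{z(y)}}\Big]=m^{-b}.
\end{equation}
Thus $\Pa(\Delta_n>b)\le n^3m^{-b}$ for $n\ge2$, and the Borel--Cantelli lemma
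applies.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Fix a $\GW^*$-typical tree. Let $\gamma_n$ be the piecewise linear function on
$[0,1]$ with $\gamma_n(j/n)=(|X_j|+1)/\sqrt{\sigma^2n}$. Since $\eta=\sigma^{-2}$,
Propositions~\ref{p:S} and~\ref{p:height} show that
$\gamma_n\Rightarrow|\mathbf B|$ under $\Pq$, for the uniform topology.

Recall that the Gromov--Hausdorff distance $d_G$ is at most half the distortion of
any correspondence~\cite[Theorem~7.3.25]{BBI}. Pairing each $t\in[0,1]$ with itself
gives the usual bound
$d_G(\cT_\gamma,\cT_{\gamma'})\le2\|\gamma-\gamma'\|_\infty$. Therefore
$$
(\gamma_n,\cT_{\gamma_n})\Longrightarrow(|\mathbf B|,\cT_{|\mathbf B|}).
$$
Next, for $i\le j\le n$, the definition of $\Delta_n$ gives
$$
0\le\sqrt{\sigma^2n}\;d_{\gamma_n}(i/n,j/n)-d(X_i,X_j)\le2\Delta_n .
$$
Pairing $X_{\fl{nt}}$ with the class of $t$ in $\cT_{\gamma_n}$, we obtain
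$$
d_G\Big(\frac1{\sqrt{\sigma^2n}}\,\cR_n,\ \cT_{\gamma_n}\Big)
\le\frac{\Delta_n+2}{\sqrt{\sigma^2n}},
$$
whether or not the edges of $\cR_n$ are filled in with unit segments. The
right-hand side tends to $0$ $\Pq$-almost surely by Proposition~\ref{p:trace}.
Finally, $\gamma_n(t)$ and $|X_{\fl{nt}}|/\sqrt{\sigma^2n}$ differ by at most
$2/\sqrt{\sigma^2n}$. This proves the quenched convergence. The annealed one
follows by integrating against $\GW^*$ and using dominated convergence. \qed

\section{Random walks in random environment}\label{s:rwre}

We now consider the model of Lyons and Pemantle~\cite{LyPe}. Let $(V(x))_{x\in\TT}$
be a branching random walk on $\mathbb R$ with $V(e)=0$. Each vertex has finitely
many children, but we make no moment assumption on $\nu$. Give the edge
$\{x_*,x\}$ the conductance $c_x:=\ee^{-V(x)}$, and let $(X_n)$ be the network walk.
The symbols $\GW$, $\GW^*$, $\Eg$, $\Pq$, $\Pa$ and $\Pa^*$ now refer to the marked
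tree. Set
$$
\psi(t):=\Eg\Big[\sum_{|x|=1}c_x^t\Big],\qquad
\beta:=\Eg\Big[\sum_{|x|=|y|=1,\ x\ne y}c_xc_y\Big].
$$
Faraud~\cite{Faraud} proved an invariance principle for the height under stronger
assumptions than those of the following theorem.

\begin{theorem}[A\"id\'ekon, de Raph\'elis~\cite{AdR}]\label{t:rwre}
If $\psi(1)=1$, $\psi(2)<1$ and $\beta<\infty$, then the quenched and annealed
conclusions of Theorem~\ref{t:main} hold with $\sigma^2:=(1-\psi(2))/\beta$.
\end{theorem}

\begin{proof}
Let $h_x$ be the value of $h$ on the subtree rooted at $x$, with marks
$V(\cdot)-V(x)$, and include the marks in $\cF_\ell$. Since $\psi(1)=1$, the
operator $A$ still preserves the mean, $A^\ell1$ is a martingale and $Q_\ell$ is a
probability. Beyond this, the formula $c_x=m^{-|x|}$ was used in three places only.

\medskip\noindent{\it The properties \eqref{e:W} of $W$.}
By the Cauchy--Schwarz inequality, $\psi(0)\psi(2)\ge1$. So the tree is
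supercritical and $\beta>0$. The recursion
$$
\Eg[(A^{\ell+1}1)^2]=\psi(2)\,\Eg[(A^\ell1)^2]+\beta
$$
shows that $A^\ell1$ converges almost surely and in $L^2$. Its limit satisfies
\eqref{e:W} with $\eta=\beta/(1-\psi(2))$. The probability that $W=0$ is a fixed
point of the generating function of $\nu$ and is less than $1$. It is therefore the
extinction probability, and $W>0$ $\GW^*$-a.s.

\medskip\noindent{\it The bounds \eqref{e:weights}.}
The first follows from $\Eg[\sum_xc_x^2]=\sum_\ell\psi(2)^\ell<\infty$. For the
second, the branching property shows that under $Q_\ell$, the variable $V(\xi)$ is
distributed as the position $U_\ell$ of a random walk on $\mathbb R$ with $U_0=0$
and $\mathrm E[\ee^{-U_\ell}]=\psi(2)^\ell$. Hence
$$
\Eg\Big[\sum_x\min(t^2c_x^2,1)\Big]
=t\sum_{\ell\ge0}\mathrm E\big[\ee^{-|U_\ell-\ln t|}\big].
$$
By the Markov property at the entrance time, the mean time spent by $U$ in any
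interval of length $1$ is at most
$\sum_\ell\mathrm P(U_\ell\le1)\le\ee/(1-\psi(2))$. So the series above is bounded
uniformly in $t$.

\medskip\noindent{\it The identity \eqref{e:twice}.}
Write $c_y^2/c_{z(y)}=c_{z(y)}(c_y/c_{z(y)})^2$. By the branching property, the
expectation in \eqref{e:twice} is now $\psi(2)^b$, and
$n^3\psi(2)^{\lceil\ln^2n\rceil}$ is still summable.

\medskip
The rest of Sections~\ref{s:prelim} to~\ref{s:proof} applies word for word.
\end{proof}

\end{document}
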